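# The Cox rings of all smooth Fano threefolds of Picard number two to five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give minimal generators and relations for the Cox ring of every smooth Fano threefold of Picard number 2, 3, 4 or 5. The formulas hold for every member of each family, and the proofs use no computer. Together with the known cases of Picard number one and at least six, this covers all 105 families.

## 1. Introduction

We work over an algebraically closed field $\mathbb K$ of characteristic zero. We write $\mathcal R(X)$ for the Cox ring and $\rho$ for the Picard number. Families are numbered as in Mori–Mukai [MM, IP], with 4-13 the family added in their erratum.

**Previous results.**

- For $\rho=1$ the Cox ring is the section ring of the ample generator; see [IP] and [DHHKL, Theorem 4.1].
- For $\rho\ge6$ the threefold is $\mathbb P^1\times S$ with $S$ a del Pezzo surface, and $\mathcal R(S)$ is known [BP, LV, TVV].
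- For $\rho=2$, Derenthal, Hausen, Heim, Keicher and Laface [DHHKL, Theorem 4.5] treat 22 of the 32 non-toric families. For the other ten, namely 2-9, 12, 13, 14, 17, 19, 20, 21, 22, 26, they compute one representative by machine. They do not treat $\rho\ge3$.
- For $3\le\rho\le5$, Cox rings are known for toric threefolds and for threefolds with a 2-torus action (Süß [S]); see also [BBDG] for spherical cases. Methods for divisors in a known ambient space are developed in [O, HLU, PIS].

I know of no previous determination for all families with $2\le\rho\le5$.

**Theorem.** *Let $X$ be any non-toric smooth Fano threefold with $2\le\rho\le5$. Then $\mathcal R(X)$ has the explicit presentation given for its family in §§3–7. A minimal presentation has $3+\rho+c$ generators and $m$ relations, as follows.*

| $(c,m)$ | families |
|---|---|
| (1,1) | 2-1, 2, 3, 5, 6a, 8, 11, 18, 24, 28, 29, 30, 31, 32; 3-1, 4, 9, 10, 14, 18, 19, 20, 21, 22, 23, 24; 4-2, 4, 5, 7, 8 |
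| (2,2) | 2-4, 6b, 10, 15, 16, 23, 25; 3-2, 6, 8, 15 |
| (3,3) | 2-7 |
| (3,5) | 2-9, 14, 19, 20, 26, 27; 3-3, 11, 16, 17; 4-6 |
| (4,6) | 2-13 |
| (4,9) | 2-22; 3-5, 12; 4-3; 5-1 |
| (5,12) | 2-12; 3-7 |
| (5,14) | 4-1, 13 |
| (6,15) | 3-13 |
| (6,16) | 2-17 |
| (7,21) | 2-21 |

*Here 2-6a is the divisor of bidegree $(2,2)$ and 2-6b is the double cover.*

*In particular, twelve generators always suffice, and $(c,m)$ is constant in every family except 2-6. The Cox ring is a complete intersection for exactly 42 of these 66 families.*

The other 17 families in this range are toric and have polynomial Cox rings. They are 2-33 to 2-36, 3-25 to 3-31, 4-9 to 4-12, 5-2 and 5-3.

**What is new.** The ten rank two families above are treated for all members. All 34 non-toric families with $3\le\rho\le5$ are treated for all members, including those with no torus action. Some of the simpler entries are known from the works cited, and are included to make the list complete.

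We use the classification [MM, IP] in this form: every member of a family has the description recalled at the start of its case. For 2-19, 2-22 and 2-26 we use the second extremal contraction, given by the classical projection from the line or conic.

## 2. Tools

Varieties denoted $X,Y,\widetilde P$ are smooth and projective, with free finitely generated Picard group. We use the following standard facts [ADHL, Chapter 1].

- $\mathcal R(Y)=\Gamma(\widehat Y,\mathcal O)$, where $\widehat Y\to Y$ is the universal torsor. Sections defining prime divisors are prime elements.
- If $\mathcal R(Y)$ is finitely generated, it has dimension $\dim Y+\rho(Y)$, and $\widehat Y$ is open in its spectrum.
- The complement $Z_Y$ has codimension at least two. It is the common zero set of any base point free system of sections of an ample class.

"Cut out" always means scheme-theoretically. We write $M^\#$ for the adjugate of a square matrix. For a $k\times(k+1)$ matrix, $\Delta(M)$ is the vector of signed maximal minors, so $M\Delta(M)=0$. For $k=2$ it is the cross product of the rows.

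All presentations are homogeneous, and this determines the degrees of the new generators. The degree with respect to an ample class gives a positive grading.

An algebra has *expected dimension $n$* if it is the quotient of a Cohen–Macaulay affine domain $S$ of dimension $n+k$ by $k$ elements.

**Lemma 1.** *Let $A$ have expected dimension $n$. Let $U\subset\operatorname{Spec}A$ be an integral open subscheme of dimension $n$, with complement $T$.*

*(a) If $\dim T\le n-1$, then $A$ is a Cohen–Macaulay domain. It is Gorenstein if $S$ is.*

*(b) If $\dim T\le n-2$, then also $A=\Gamma(U,\mathcal O)$.*

*Proof.* Since $\dim A=n$, the $k$ elements are locally a regular sequence. So $A$ is Cohen–Macaulay of pure dimension $n$, and $U$ contains all its associated points. This gives (a). Serre's condition $S_2$ gives (b). ∎

Now let $R=\mathcal R(Y)$ be finitely generated of dimension $n$. Let $X$ be the blow-up of disjoint smooth connected centres $C_1,\dots,C_r$ of codimensions $c_i\ge2$. Let $e_i$ be the sections defining the exceptional divisors. Then $\mathcal R(X)\subset R[e_1^{\pm1},\dots,e_r^{\pm1}]$ is spanned by the elements $a\prod e_i^{-m_i}$, where $a$ is homogeneous and vanishes to order at least $m_i$ along $C_i$.

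The next lemma is a variant of the criterion of Hausen, Keicher and Laface [HKL].

**Lemma 2.** *Let $B$ be a positively graded affine algebra and $\varphi:B\to\mathcal R(X)$ a homomorphism. Suppose that homogeneous elements of positive degree, again called $e_i$, map to the $e_i$. Assume for each $i$:*

1. *$\varphi(B)$ contains $R$, and contains $a/e_i$ for a set of sections $a$ cutting out $C_i$.*
2. *Either $B/(e_i)$ is a domain of dimension $n+r-1$, or $B/(e_i,f)$ is a domain of dimension $n+r-2$ for some homogeneous $f$ of positive degree.*

*Then $\varphi$ is an isomorphism. If the domain in 2 is Cohen–Macaulay, so is $B$.*

*Proof.* We first note a general fact. Let $S$ be a positively graded affine algebra and $f$ homogeneous of positive degree. If $S/(f)$ is a domain of dimension less than $\dim S$, then $S$ is a domain. Indeed, take a minimal prime $\mathfrak p$ of maximal dimension. Comparing dimensions gives $f\notin\mathfrak p$ and $\mathfrak p\subset(f)$. Thus $\mathfrak p=f\mathfrak p$, and $\mathfrak p=0$.

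By 1, $\dim B\ge n+r$. Applying the fact once or twice shows that $B/(e_i)$ and $B$ are domains of dimensions $n+r-1$ and $n+r$. Hence $\varphi$ is injective. Also $e_i$, or $e_i,f$, is a regular sequence, which gives the last assertion.

The image of $B$ in the domain $\mathcal R(X)/(e_i)$ has dimension $n+r-1$. Indeed, it contains the restriction of $R$ to the preimage $\widehat C_i$, of dimension $n-c_i$, together with $c_i$ generic fibre coordinates on the normal bundle and the $e_j$ with $j\ne i$. So $B/(e_i)\to\mathcal R(X)/(e_i)$ is injective.

Therefore $s\in\mathcal R(X)$ and $e_is\in B$ imply $s\in B$. Since $\mathcal R(X)\subset B[(e_1\cdots e_r)^{-1}]$, the lemma follows. ∎

**Proposition 3.** *Let $R$ be Cohen–Macaulay, and let $X$ be the blow-up of one centre $C$ of codimension two.*

*(a) Suppose that $a,b$ cut out $C$ and that $(a,b)$ is prime. Primality holds if $\dim(V(a,b)\cap Z_Y)\le n-3$. Then*
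$$\mathcal R(X)=R[e,u,v]/(eu-a,\ ev-b).\tag{CI}$$

*(b) Suppose that the three nonzero minors of a homogeneous $2\times3$ matrix $M$ cut out $C$. Suppose also that*
$$\dim\big(V(\Delta(M))\cap Z_Y\big)\le n-3,\qquad \dim V(M)\le n-4.$$
*Then*
$$\mathcal R(X)=R[e,y_1,y_2,y_3]/(My,\ ey-\Delta(M)).\tag{Pf}$$

*Proof.* Let $B$ be the right-hand side. In (a), $B/(e)=(R/(a,b))[u,v]$, and the primality criterion is Lemma 1(a).

In (b), for a generic matrix the five relations are the Plücker relations of $\mathrm{Gr}(2,5)$. So $B/(e)$ has expected dimension $n$. The matrix $M$ has rank exactly one along $C$, since otherwise its minors would not cut out a smooth subvariety. Thus the part of $\operatorname{Spec}B/(e)$ over $\widehat Y$ is a rank two vector bundle on $\widehat C$. By the hypotheses, the part over $Z_Y$ has dimension at most $n-1$. So $B/(e)$ is a domain by Lemma 1.

Lemma 2 finishes both cases. ∎

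**Lemma 4.** *Let $X$ be a smooth irreducible divisor in a $\mathbb P^1$-bundle over $Y$, with equation $w_0a+w_1b$ linear on the fibres. Suppose $\rho(X)=\rho(Y)+1$. Then $a,b$ cut out a smooth connected centre of codimension two, and $X$ is its blow-up.*

*Proof.* Smoothness along a fibre over $a=b=0$ says that $da,db$ are independent there. The equation is then that of the blow-up, and $\rho(X)-\rho(Y)$ counts the components of the centre. ∎

## 3. Complete intersections, and 2-14

Let $Q$ be the smooth quadric, $V_d$ a del Pezzo threefold of degree $d\le5$, and $W\subset\mathbb P^2\times\mathbb P^2$ the flag threefold. The Cox rings of $Q,V_1,V_2,V_3$ are hypersurfaces. That of $V_4$ is defined by two quadrics, and that of $V_5$ by five Pfaffians [DHHKL, Theorem 4.1].

Put $T_k=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(k))$. It has Cox coordinates $z_0,z_1,z_2,w_0,w_1$, with $\deg w_0=\deg w_1+k\deg z_0$ and $Z_{T_k}=V(z)\cup V(w)$. Thus $T_0=\mathbb P^1\times\mathbb P^2$, and $T_1$ is the blow-up of $\mathbb P^3$ at a point.

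### 3.1. Divisors and double covers

The families 2-6a, 2-24, 2-32 are ample divisors $F=0$ in $\mathbb P^2\times\mathbb P^2$. The Lefschetz theorem and Lemma 1(b) give $\mathcal R(X)=\mathbb K[x,y]/(F)$.

The families 2-2, 2-18, 2-6b, 2-8, 3-1 are double covers of $Y=T_0,T_0,W,T_1,(\mathbb P^1)^3$ respectively. The branch divisor $F=0$ is ample and $\rho(X)=\rho(Y)$. Under these hypotheses [DHHKL, Lemma 4.4] gives $\mathcal R(X)=\mathcal R(Y)[t]/(t^2-F)$.

### 3.2. The rings (CI)

Formula (CI) holds for the following blow-ups of $Y$ along $a=b=0$.

| families | $Y$ | $a,b$ |
|---|---|---|
| 2-1, 3, 5, 10, 14 | $V_1,\dots,V_5$ | degrees 1,1 |
| 2-4, 15, 25, 28, 30 | $\mathbb P^3$ | degrees 3,3; 2,3; 2,2; 1,3; 1,2 |
| 2-7, 23, 29 | $Q$ | degrees 2,2; 1,2; 1,1 |
| 3-8, 15, 24 | $T_0$ | bidegrees (0,2),(1,2); (0,2),(1,1); (0,1),(1,1) |
| 3-21, 22 | $T_0$ | bidegrees (0,1),(1,2); (0,2),(1,0) |
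| 3-9, 14, 19 | $T_2,T_1,T_1$ | $w_0$, and a form in $z$ of degree 4, 3, 2 |
| 3-23 | $T_1$ | $z_2,\ w_0z_0-w_1z_1^2$ |
| 3-6, 18 | $\mathrm{Bl}_{\rm line}\mathbb P^3$ | pulled back forms of degrees 2,2; 1,2 |
| 3-10 | 2-29 | two pulled back linear forms |
| 3-4; 4-4 | 2-18; 3-19 | $z_1,z_2$, defining a smooth fibre over $\mathbb P^2$ |
| 4-2 | $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus\mathcal O(1,1))$ | the variable of a positive section, and a (2,2)-form on the base |
| 4-5 | $\mathbb P^1\times\mathbb F_1$ | the variable of a positive section, and a (1,2)-form on $\mathbb P^1\times\mathbb P^1$ |
| 4-8 | $(\mathbb P^1)^3$ | tridegrees (1,0,0),(0,1,1) |

These are the Mori–Mukai descriptions written in coordinates, with the following translations.

- The threefolds 3-8 and 3-24 are divisors in $\mathbb F_1\times\mathbb P^2$, linear on the fibres over $T_0$. Apply Lemma 4.
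- The threefold 3-15 is $Q$ blown up along a disjoint line and conic. The line misses the plane of the conic. Blowing up the line and the plane in $\mathbb P^4$ gives a $\mathbb P^1$-bundle over $T_0$. Lemma 4 applies to the strict transform of $Q$.
- The threefold 3-19 is $Q$ blown up at two non-collinear points. Projection from the first identifies its blow-up with that of $\mathbb P^3$ along a conic. The second point lies off the plane of that conic. A conic on $Q$ through both points, which is the centre for 4-4, is a fibre of $z$.

It remains to check that $(a,b)$ is prime.

If $\rho(Y)=1$, then $Z_Y$ is a point. If $Y=T_k$, then one of $a,b$ is a nonzero form in $z$, so $\dim(V(a,b)\cap Z_Y)\le2$. For 4-2, 4-5, 4-8, $a$ is a variable and $b$ is irreducible in the other variables.

For 3-4 and 4-4, the ring $R/(a,b)$ is defined by $t^2-z_0^2q(w)$ with $q$ a nondegenerate binary quadratic form, and by $ev-z_0^2$, respectively. Both polynomials are irreducible.

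For 3-6, 3-10, 3-18, $Y\subset Y_0\times\mathbb P^1$ is itself a blow-up of type (CI), with $Y_0=\mathbb P^3$ or $Q$. Write $x$ for the coordinates of $Y_0$. Then $Z_Y=V(x)\cup V(u,v)$. The two centres are disjoint, so $V(a,b)\cap Z_Y$ lies in $V(x)=\{eu=ev=0\}$. This has dimension $2=n-3$.

### 3.3. Five substitutions

**2-11 and 2-31.** Here a smooth cubic or quadric $g(x_0,x_1,y_1,y_2,y_3)=0$ is blown up along the line $y=0$. Then
$$\mathcal R(X)=\mathbb K[x,u,e]/(g(x,eu)/e).$$
Modulo $e$ the equation is $\sum u_i\,\partial_{y_i}g(x,0)$. By smoothness its coefficients have no common factor, so it is irreducible. Apply Lemma 2.

**2-16.** Here $V_4=V(q_1,q_2)$ is blown up along a conic in the plane $y=0$. Since $V_4$ contains no plane, we may assume that $q_2(x,0)=0$ and that $q_1(x,0)$ defines the conic. Then
$$\mathcal R(X)=\mathbb K[x_0,x_1,x_2,u_1,u_2,u_3,e]/\big(q_1(x,eu),\ q_2(x,eu)/e\big).$$
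Modulo $e$, the locus $x\ne0$ is a rank two bundle on the punctured cone over the conic. The locus $x=0$ has dimension 3. Apply Lemmas 1 and 2. (The division by $e$ is missing in [DHHKL, Theorem 4.5(16)].)

**3-20.** Write $Q$ as $x_0x_1+x_2x_3+x_4^2=0$, with disjoint lines $V(x_0,x_2,x_4)$ and $V(x_1,x_3,x_4)$. Substituting $x=(e_1u_0,e_2u_1,e_1u_2,e_2u_3,e_1e_2u_4)$ gives
$$\mathcal R(X)=\mathbb K[u,e_1,e_2]/(u_0u_1+u_2u_3+e_1e_2u_4^2).$$

**4-7.** Write $W$ as $\sum x_iy_i=0$, with disjoint centres $V(x_1,x_2,y_0)$ and $V(x_0,y_1,y_2)$. Substituting $x=(e_2u_0,e_1u_1,e_1u_2)$ and $y=(e_1v_0,e_2v_1,e_2v_2)$ gives
$$\mathcal R(X)=\mathbb K[u,v,e_1,e_2]/(u_0v_0+u_1v_1+u_2v_2).$$

In the last two cases the equation stays irreducible modulo each $e_i$, so Lemma 2 applies.

### 3.4. The family 3-2

Let $P=\mathbb P(\mathcal O\oplus\mathcal O(-1,-1)^2)$ over $\mathbb P^1_s\times\mathbb P^1_t$. Its fibre coordinates are $u$ of degree $L$ and $v_0,v_1$ of degree $L+(1,1)$. Then $X\in|2L+(2,3)|$, and $X\cap\{u=0\}$ is irreducible. Write the equation of $X$ as $t_0G_0+t_1G_1$. We claim that
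$$\mathcal R(X)=\mathbb K[s,t,u,v,w]/(wt_0-G_1,\ wt_1+G_0).$$

The conic bundle $X\to\mathbb P^1\times\mathbb P^1$ has discriminant of bidegree $(2,5)$, so some fibre contains a line. By Tsen's theorem it has sections over a general member of each ruling. These three curves have unimodular intersection matrix with $\operatorname{Pic}P$. As $\rho(X)=3$, we get $\operatorname{Pic}X=\operatorname{Pic}P$.

Hence $\widehat X$ is the complement of $V(s)\cup V(t)\cup V(u,v)$ in the spectrum of the displayed ring.

By its degree, $G_i$ restricts to the same quadratic form $q_i(v)$ on $s=0$, on $t=0$ and on $u=0$. The irreducibility assumption implies that $q_0,q_1$ have no common factor. So $V(t)$ has $v=0$, and $V(s)$ is finite over $(t,u,w)$-space. On $V(u,v)$ we have $wt=0$. All three loci have dimension at most 4, and Lemma 1(b) applies.

## 4. Pfaffian rings

For a $2\times2$ matrix $\mu$ and a vector $w$, put
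$$M(\mu,w)=\begin{pmatrix}\mu_{00}&\mu_{10}&-w_1\\ \mu_{01}&\mu_{11}&w_0\end{pmatrix}.$$
Up to sign, its minors are $\det\mu$ and the entries of $\mu w$.

### 4.1. The rings (Pf) with $\rho(Y)=1$

Here $V(M)\subset Z_Y=\{0\}$, so the dimension conditions are automatic. We only need to find $M$.

**2-27.** The centre is a twisted cubic in $\mathbb P^3$, with its usual matrix.

**2-9 and 2-19.** For 2-9 the centre is a curve of degree 7 and genus 5 in $\mathbb P^3$ which is an intersection of cubics. Two cubics link it to a locally Cohen–Macaulay curve of degree 2 and arithmetic genus 0, that is, a plane conic.

For 2-19 the centre is a curve of degree 5 and genus 2 in $\mathbb P^3$. By Riemann–Roch it lies on a quadric and a cubic with no common component. They link it to a line.

In both cases let $w$ be the two equations of the residual curve, and write the linking surfaces as $\mu w$. By the standard liaison formula, the ideal of the centre is $(\mu w,\det\mu)$. So $M=M(\mu,w)$.

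**2-13.** The centre $C\subset Q$ has degree 6 and genus 2. Smooth sextics on an irreducible quadric surface have genus 0, 3 or 4, so $C$ spans $\mathbb P^4$. The multiplication map
$$H^0(K_C)\otimes H^0(\mathcal O_C(1)-K_C)\to H^0(\mathcal O_C(1))$$
is a 1-generic $2\times3$ matrix $M$ of linear forms. Its minors define an integral Cohen–Macaulay cubic surface $\Sigma\supset C$. Quadrics through $\Sigma$ have rank at most 4, so $\Sigma\not\subset Q$. Thus $\Sigma\cap Q$ is a Cohen–Macaulay curve of degree 6, and it equals $C$.

### 4.2. The other rings (Pf)

**3-3, 3-11, 3-17.** The centre is $\mu(z)w=0$ in $T_0$, $T_1$, $T_0$ respectively. For 3-11 this is the given intersection of two members of $|-\frac12K_{T_1}|$. The other two are divisors of tridegrees $(1,1,2)$ and $(1,1,1)$ in $\mathbb P^1\times T_0$, and Lemma 4 applies.

Take $M=M(\mu,w)$. Since the centre is a curve, $\det\mu\ne0$ and $\mu$ vanishes at only finitely many points of $\mathbb P^2$. These two facts give the two dimension conditions.

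**3-16.** The centre is the strict transform in $T_1$ of a twisted cubic through the blown-up point. Take
$$M=\begin{pmatrix}w_0&z_0&z_1\\ w_1z_0&z_1&z_2\end{pmatrix}.$$
One minor is a nonzero form in $z$, and $V(M)$ is a line.

**4-6.** The centre is the small diagonal of $(\mathbb P^1)^3$. Take the three coordinate vectors as the columns of $M$. The two dimensions are 3 and 0, with $n=6$.

### 4.3. Two variants

**2-26.** This is $Q$ blown up along a twisted cubic $C$. Write $C=V(x_4,\Delta(M))$ with $M$ linear in $x=(x_0,\dots,x_3)$. After column operations, $Q$ has equation $\Delta_3(M)+x_4\ell(x,x_4)$. With $x_4=ew$,
$$\mathcal R(X)=\mathbb K[x,w,e,y]/\big(My,\ ey-\Delta(M),\ y_3+w\,\ell(x,ew)\big).$$
Modulo $e$ this ring has expected dimension 4. Over $x\ne0$, the pairs $(y,w)$ with $My=0$ form the normal bundle of $C$ in $\mathbb P^4$. The last equation is the differential of the equation of $Q$, so it cuts out a rank two subbundle. Over $x=0$ it reads $y_3=0$, leaving dimension 3. Apply Lemmas 1 and 2.

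**2-20.** This is $V_5=\mathrm{Gr}(2,5)\cap\mathbb P^6$ blown up along a twisted cubic $C$. On $C$ the tautological bundle is $\mathcal O\oplus\mathcal O(-3)$ or $\mathcal O(-1)\oplus\mathcal O(-2)$. The fibres of the first summand lie in a fixed 2-dimensional subspace, which we take to be spanned by the first two basis vectors.

Put $M=(p_{ij})_{i\le2<j}$ and $p'=(p_{45},-p_{35},p_{34})$. The Plücker relations are $Mp'=0$ and $p_{12}p'=\Delta(M)$. The curve $C$ lies in $\Sigma=\{p'=0\}$, a Cohen–Macaulay fourfold of degree 3.

Components of the linear section $\Sigma\cap\mathbb P^6$ have degree at most 3. On the other hand, $V_5$ and the surfaces on it have degree divisible by 5. So the section is a Cohen–Macaulay curve of degree 3, and it equals $C$.

In particular the entries of $p'$ are independent on $\mathbb P^6$, since two linear forms cannot cut out a cubic curve on $V_5$. Choose coordinates $(x_0,\dots,x_3,p')$. Then
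$$\mathcal R(X)=\mathbb K[x,y,e]/\big(My,\ e\,p_{12}\,y-\Delta(M)\big),$$
where $M$ and $p_{12}$ are evaluated at $(x,ey)$. Indeed, the minors of $M(x,0)$ cut out $C\subset\mathbb P^3$. So modulo $e$ this ring is the same domain as for 2-27. Apply Lemma 2.

## 5. Rings that reduce to rings of invariants

In this section we identify $B/(e,f)$ with a ring of invariants of a domain. The equations in §5.1 are of the "rolling factors" type of Dicks and Reid.

### 5.1. The families 2-22, 4-3, 4-13

Let $x$ be a $2\times2$ matrix of variables. Parametrize $\det x=0$ by $x=\tau\sigma^T$, with $\tau,\sigma\in\mathbb K^2$.

For 2-22 the centre is a smooth rational quartic in $Y=\mathbb P^3$. It is a curve of type $(1,3)$ on a smooth quadric, which we take to be $\det x=0$. Its equation on the quadric is $F(\tau)$, for a binary form $F$ of degree $d=2$ with coefficients linear in $x$.

For 4-3 and 4-13 the centre has tridegree $(1,1,d)$ in $Y=(\mathbb P^1)^3$, with $d=2$ and $d=3$. Let the columns of $x$ be coordinates on the first two factors, chosen so that the centre lies on $\det x=0$. Its equation there is $F(\tau)$, for a binary form $F$ of degree $d$ with coefficients linear in the coordinates of the third factor.

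Let $y(\alpha)=\sum_j\binom dj y_j\alpha_1^{d-j}\alpha_2^j$. Then $\mathcal R(X)$ is $R[e,f,y_0,\dots,y_d]$ modulo the coefficients in $\alpha$ of
$$\begin{aligned}
ef&=\det x,& e\,y(\alpha)&=F(x\alpha),\\
(x^\#)^T\nabla y(\alpha)&=f\,(\nabla F)(x\alpha),& \operatorname{Hess}y(\alpha)&=f^2(\operatorname{Hess}F)(x\alpha).
\end{aligned}$$
Gradients and Hessian determinants are taken in the two variables of the binary forms.

*Proof.* On $\det x=0$ we have $F(x\alpha)=(\sigma\cdot\alpha)^dF(\tau)$. So $\det x$ and the coefficients of $F(x\alpha)$ cut out the centre, and the first row defines $f,y_j\in\mathcal R(X)$. The second row follows by the chain rule.

Modulo $(e,f)$, the first, third and fourth equations are the $2\times2$ minors of
$$\left(x^T\ \middle|\ \begin{matrix}y_0&\cdots&y_{d-1}\\ y_1&\cdots&y_d\end{matrix}\right);$$
here we use $d\le3$. They define the ring of a rational normal scroll. This ring is the weight zero part of $\mathbb K[\sigma,\tau,\lambda]$ for the weights $1,-1,-d$, with $y(\alpha)=\lambda(\sigma\cdot\alpha)^d$. The coordinates of a third factor are adjoined with weight zero.

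The remaining equations are $\sigma_1^{d-j}\sigma_2^jF(\tau)$. They generate the weight zero part of the prime ideal $(F(\tau))$. So the quotient is a domain of dimension $n-1$. Apply Lemma 2. ∎

### 5.2. The families 3-5 and 3-12

Both are blow-ups of $\mathbb P^1_s\times\mathbb P^2_x$ along a curve that maps isomorphically to a smooth conic. Its degree over $\mathbb P^1$ is 5 or 3 respectively. For 3-5 this is the definition.

The threefold 3-12 is $\mathbb P^3$ blown up along a disjoint twisted cubic $C$ and line $L$. The net of quadrics through $C$ makes $\mathrm{Bl}_C\mathbb P^3$ a $\mathbb P^1$-bundle over $\mathbb P^2$, whose fibres are the secants $\ell$. Let $\mathbb P^1$ be the pencil of planes $\Pi\supset L$. By Lemma 4, $X\subset\mathbb P^1\times\mathrm{Bl}_C\mathbb P^3$ is the blow-up of the smooth curve $\{(\Pi,\ell):\ell\subset\Pi\}$.

This curve has degree 3 over $\mathbb P^1$, and it maps bijectively to the image of $L$ in $\mathbb P^2$. Every line on a quadric of the net meets $C$, so no such quadric contains $L$. Hence the image of $L$ is a smooth conic, as required.

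Parametrize the conic by $x=(\tau_0^2,\tau_0\tau_1,\tau_1^2)$. In both cases the centre has an irreducible equation
$$F=a\tau_0^3+b\tau_0^2\tau_1+c\tau_0\tau_1^2+d\tau_1^3,$$
where $a,b,c,d\in\mathbb K[s,x]$ have bidegree $(1,1)$ or $(1,0)$ respectively. Put
$$v_0=ax_0+cx_2,\qquad v_1=bx_0+dx_2,\qquad N=\begin{pmatrix}-af&-y_1&y_0-cf\\ y_1-bf&-y_0&-df\end{pmatrix}.$$
Then $\mathcal R(X)$ is $\mathbb K[s,x,e,f,y_0,y_1,g]$ modulo
$$\begin{gathered}
ef=x_0x_2-x_1^2,\qquad ey_0=x_0v_0+x_1v_1,\qquad ey_1=x_1v_0+x_2v_1,\\
Nx=0,\qquad gx=\Delta(N),\\
eg=(ax_0+bx_1)y_0+(cx_1+dx_2)y_1+(ad-bc)fx_1.
\end{gathered}$$

*Proof.* The right-hand sides in the first row restrict on the conic to $0,\tau_0F,\tau_1F$. They cut out the centre and define $f,y_0,y_1$. These equations imply
$$x_2y_0-x_1y_1=fv_0,\qquad x_0y_1-x_1y_0=fv_1,$$
which is $Nx=0$. Since $x$ never vanishes on $\widehat X$, we get $\Delta(N)=gx$ with $g\in\mathcal R(X)$.

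The first entry is $gx_0=y_0^2+f(dy_1-cy_0)$. Multiply it by $e$, use the first row, and subtract $x_0$ times the claimed value of $eg$. The result is
$$x_1\big[d(x_2y_0-x_1y_1)-c(x_0y_1-x_1y_0)-(ad-bc)fx_0\big].$$
This vanishes because $dv_0-cv_1=(ad-bc)x_0$. So all nine relations hold.

Modulo $(e,f)$, six of them are the $2\times2$ minors of
$$\begin{pmatrix}x_0&x_1&y_0\\x_1&x_2&y_1\\y_0&y_1&g\end{pmatrix}.$$
They define the part of $\mathbb K[s,\tau,\lambda]$ that is even in $(\tau,\lambda)$, with $y=\lambda\tau$ and $g=\lambda^2$. The other three become $\tau_0F,\tau_1F,\lambda F$. So the quotient is the even part of $\mathbb K[s,\tau,\lambda]/(F)$, a domain of dimension 4. Apply Lemma 2. ∎

### 5.3. The family 5-1

Here $X$ is the blow-up of the threefold 2-29 along three fibres of its exceptional divisor. Let $N$ be a generic symmetric $3\times3$ matrix and $\varepsilon=(e_0,e_1,e_2)^T$. Then
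$$\mathcal R(X)=\mathbb K[N,\varepsilon,f,u,v]/\big(N\varepsilon,\ N^\#-f^2uv\,\varepsilon\varepsilon^T\big).$$

*Proof.* Choose coordinates so that the three fibres lie over the coordinate points of the conic. By (CI), the Cox ring of 2-29 is then
$$\mathbb K[\xi_0,\xi_1,\xi_2,e,u,v]/(\xi_0\xi_1+\xi_1\xi_2+\xi_2\xi_0-e^2uv).$$
The centres are $C_i=V(\xi_j,\xi_k,e)$, where $\{i,j,k\}=\{0,1,2\}$. The equation shows that $\xi_j+\xi_k$ vanishes doubly along $C_i$. So $\mathcal R(X)$ contains
$$N_{ii}=\frac{\xi_j+\xi_k}{e_i^2},\qquad N_{jk}=-\frac{\xi_i}{e_je_k},\qquad f=\frac e{e_0e_1e_2}.$$
The matrix $(e_ie_jN_{ij})$ has zero row sums, and all its cofactors equal $\xi_0\xi_1+\xi_1\xi_2+\xi_2\xi_0$. This gives the relations.

Modulo $(e_i,f)$ we have $N^\#=0$, which defines the Veronese ring $N=aa^T$. The quotient is therefore the part even in $a$ of
$$\mathbb K[a_0,a_1,a_2,e_j,e_k,u,v]/(a_je_j+a_ke_k).$$
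This is a domain of dimension $6=n+r-2$. Apply Lemma 2. ∎

## 6. Linear sections of Grassmannians

### 6.1. The family 2-21

Here $Q$ is blown up along a rational normal quartic. Let $M,N$ be generic symmetric $3\times3$ matrices, and put
$$B=\mathbb K[M,N,e,f]/(M^\#-eN,\ N^\#-fM,\ MN-ef\cdot\mathrm{Id}).$$
Then $\mathcal R(X)=B/(\ell(M),\ell'(N))$ for two nonzero linear forms $\ell,\ell'$.

*Proof.* Let $\widetilde P\subset\mathbb P^5\times\mathbb P^5$ be the blow-up of $\mathbb P^5$ along the Veronese surface $M^\#=0$. Its Cox ring is $B$, the coordinate ring of the Lagrangian Grassmannian, as shown in [Ma].

For completeness we derive this from Lemma 2. Put $N=M^\#/e$ and $f=\det M/e^2$. The ring $B/(e,f)$ is the part of $\mathbb K[a,b]/(a\cdot b)$ that is even in each of the 3-vectors $a,b$. This is a Cohen–Macaulay domain of dimension 5. So $B=\mathcal R(\widetilde P)$, and $B$ is Cohen–Macaulay.

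The quartic is a transversal section $\ell(M)=0$ of the Veronese surface, and $Q$ has an equation $\ell'(M^\#)=0$. Thus $\ell(M),\ell'(N)$ cut out $X\subset\widetilde P$, and $\operatorname{Pic}X=\operatorname{Pic}\widetilde P$.

The complement of $\widehat X$ is $V(M)\cup V(N)$. If $M=0\neq N$, then $e=0$, $f$ is free, and $N$ lies in a hyperplane section of the Veronese cone. This gives dimension 3. The case $N=0\ne M$ is symmetric, and $M=N=0$ gives dimension 2. Apply Lemma 1(b). ∎

### 6.2. The family 3-13

Here $W$ is blown up along a curve $C$ which both projections embed as a conic. Let $x,y,z$ be generic $2\times2$ matrices. Let $B$ be $\mathbb K[x,y,z,e_1,e_2,e_3]$ modulo
$$\begin{gathered}xy=e_3z^\#,\qquad yz=e_1x^\#,\qquad zx=e_2y^\#,\\ \det x=e_2e_3,\qquad\det y=e_3e_1,\qquad\det z=e_1e_2.\end{gathered}$$
Then $\mathcal R(X)=B/(\operatorname{tr}x,\operatorname{tr}y,\ell(z))$ for a nonzero linear form $\ell$.

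*Proof.* The fifteen equations are the Plücker relations of $\mathrm{Gr}(2,6)$. To see this, split a $2\times6$ matrix into blocks $(a_1|a_2|a_3)$ and put
$$e_i=\det a_i,\qquad x=a_2^\#a_3,\qquad y=a_3^\#a_1,\qquad z=a_1^\#a_2.$$
So $B$ is a Cohen–Macaulay factorial domain of dimension 9, and $e_3$ is prime.

The entries of $xy$ cut out a smooth threefold $\Gamma\subset\mathbb P^3\times\mathbb P^3$. It is $(\mathbb P^1)^3$, via $(\operatorname{im}x,\ \ker x=\operatorname{im}y,\ \ker y)$. Let $\widetilde P\subset(\mathbb P^3)^3$ be its blow-up, with exceptional section $e_3$. Setting $z=(xy)^\#/e_3$, $e_1=\det y/e_3$ and $e_2=\det x/e_3$, Lemma 2 gives $\mathcal R(\widetilde P)=B$.

The equations $\operatorname{tr}x=\operatorname{tr}y=0$ cut $\Gamma$ transversally in its small diagonal. We may identify both planes with $\mathbb P(\mathfrak{sl}_2)$ so that this diagonal is $C$. The $(1,1)$-forms vanishing on $C$ form a space of dimension $9-5=4$, spanned by the entries of $xy$. So $W$ has an equation $\ell((xy)^\#)=0$. Thus the three linear forms cut out $X\subset\widetilde P$, and the Picard groups agree.

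By Lemma 1(b), it remains to show that $V(x),V(y),V(z)$ have dimension at most 4 in the linear section. Suppose $x=0$.

- If $e_2\ne0$, then $y=0$, $e_3=0$ and $e_1=\det z/e_2$. This gives dimension 4. The case $e_3\ne0$ is similar.
- If $e_2=e_3=0$, then $e_1$ is free, $yz=0$ and $\det y=\det z=0$. The pairs $(y,z)$ with a zero member form a set of dimension 2. The others lie over the zero set in $(\mathbb P^1)^3$ of nonzero forms of degrees $(1,1,0)$ and $(0,1,1)$. One of these is a trace, hence irreducible, so the zero set is a curve. These pairs form a set of dimension 3. With $e_1$ the dimension is at most 4.

The same argument applies to $V(y)$ and $V(z)$, since any two of the three linear forms include a trace. ∎

## 7. Unprojections

We use the Kustin–Miller theorem in the form of [PR, Theorem 1.5] and its graded version there. Let $A$ and $A/I$ be Gorenstein, with $I$ of height one. Let $s:I\to A$ be injective and generate $\operatorname{Hom}(I,A)/A$. Then $A[T]/(Ta-s(a):a\in I)$ is Gorenstein.

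**Lemma 5.** *Let $A\subset\mathcal R(X)$ be a graded affine Gorenstein subalgebra such that $\widehat X$ is open in $\operatorname{Spec}A$. Let $I$ be a homogeneous prime of height one, with $V(I)\cap\widehat X=\emptyset$. Suppose that $A/I$ is Gorenstein with canonical module $(A/I)(-\delta)$.*

*Let $s\in\mathcal R(X)$ have degree $K_X+\delta$, with $sI\subset A$ and $sI\not\subset I$. Then*
$$A[s]\cong A[T]/(Ta-sa:a\in I).$$
*This ring is Gorenstein, and $\widehat X$ is open in its spectrum.*

*Proof.* Restricting to $\widehat X$ shows that $\omega_A=A(K_X)$. Hence
$$\operatorname{Hom}(I,A)/A=\operatorname{Ext}^1(A/I,A)=(A/I)(-\delta-K_X).$$
Since $s\notin A$, its degree shows that it generates this module. So the presented ring is Gorenstein, and in particular unmixed.

It agrees with $A$ away from $V(I)$. Over $V(I)$ its spectrum is $V(I+sI)\times\mathbb A^1$, of dimension less than $\dim A$. It is therefore a domain birational to $A$, and equals $A[s]$. ∎

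The last relations come from Euler's formula, in the following form.

**(E)** Let $\Phi:\mathbb K^m\to V\subset\mathbb K^m$ be a polynomial map into a linear subspace. Suppose that $\Phi(x)=\phi(x)x$ on $V$, with $\phi$ a homogeneous rational function. Then $\operatorname{tr}D\Phi=(\deg\phi+\dim V)\,\phi$ on $V$.

### 7.1. The families 2-12, 3-7, 4-1

Each is a multilinear complete intersection $V(F_1,\dots)$ in a product $\prod\mathbb P^{n_i}$:

| family | ambient space | degrees |
|---|---|---|
| 2-12 | $\mathbb P^3\times\mathbb P^3$ | (1,1), three times |
| 3-7 | $\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ | (0,1,1), (1,1,1) |
| 4-1 | $(\mathbb P^1)^4$ | (1,1,1,1) |

For 4-1 this is the definition. For 3-7 it is the blow-up of $W$ along the base locus of a pencil of $(1,1)$-forms.

For 2-12 the centre $C\subset\mathbb P^3$ has degree 6 and genus 3, and is an intersection of cubics. It lies on no quadric, since it would then have type $(2,4)$ and 4-secant lines. By Riemann–Roch it is therefore 3-regular and projectively normal, with resolution $0\to\mathcal O(-4)^3\to\mathcal O(-3)^4\to\mathcal I_C\to0$. So $X=\mathbb P(\mathcal I_C)$ is as stated.

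In all three cases the hyperplane classes are a basis of $\operatorname{Pic}X$. This follows from the blow-up descriptions, and from the Lefschetz theorem for 4-1.

Let $x_i$ be the coordinate vector of the $i$-th factor. Exactly $n_i$ equations involve $x_i$. Write them as $M_ix_i=0$ and put $\Delta_i=\Delta(M_i)$. Let $k_{ij}\ge1$ be the number of equations involving both $x_i$ and $x_j$, and put
$$G_{ij}=\frac1{k_{ij}(k_{ij}+1)}\operatorname{tr}\Big(\frac{\partial\Delta_i}{\partial x_j}\frac{\partial\Delta_j}{\partial x_i}\Big).$$
Then
$$\mathcal R(X)=\mathbb K[x_1,\dots,x_\rho,e_1,\dots,e_\rho]/\big(F_\bullet,\ \ e_ix_i-\Delta_i,\ \ e_ie_j-G_{ij}\ (i<j)\big).$$
The proof is a parallel unprojection, in the spirit of Neves and Papadakis [NP].

*Proof.* Forgetting the $i$-th factor maps $X$ onto a threefold $Y_i$, which is $W$ or a product of projective spaces. The fibres are the linear spaces $\mathbb P(\ker M_i)$. So the map is birational, and $\Delta_i$ vanishes in codimension at least two on $Y_i$. The same then holds on $\operatorname{Spec}\mathcal R(Y_i)$. By Cramer's rule, $\Delta_i=e_ix_i$ for some $e_i\in\mathcal R(X)$. By adjunction, $\deg e_i=K_X-K_{Y_i}$.

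*The products $e_ie_j$.* Take a general point of $\widehat X$, freeze all coordinates except $x_i,x_j$, and put $k=k_{ij}$. The equations involving $x_i$ but not $x_j$ define a subspace $V$ of dimension $k+1$. It contains all values of $\Delta_i$.

For general $x\in V$, the pair $(x,\Delta_j(x))$ gives a point of $\widehat X$. So $\Delta_i(\Delta_j(x))=\phi(x)x$, with $\deg\phi=k^2-1$. At our point, $\phi=e_ie_j^k$. Now (E) and the chain rule give
$$k(k+1)e_ie_j^k=e_j^{k-1}\operatorname{tr}\Big(\frac{\partial\Delta_i}{\partial x_j}\frac{\partial\Delta_j}{\partial x_i}\Big).$$
Thus $e_ie_j=G_{ij}$.

*Adjoining the $e_i$.* Put $\nu=3+\rho$ and $A_0=\mathbb K[x]/(F_\bullet)$. The complement of $\widehat X$ is the union of the loci $V(x_i)=\operatorname{Spec}\mathcal R(Y_i)$, of dimension $\nu-1$. So $A_0$ is a Gorenstein domain by Lemma 1.

Suppose that $A_{i-1}=A_0[e_1,\dots,e_{i-1}]$ is Gorenstein, with the stated relations among its generators. Let $I=(x_i,e_1,\dots,e_{i-1})$. For $j,l\neq i$, both $\Delta_j$ and $G_{jl}$ have positive degree in $x_i$. Hence $A_{i-1}/I=\mathcal R(Y_i)$.

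We have shown that $e_iI\subset A_{i-1}$. Also $e_iI\not\subset I$, since $\Delta_i\ne0$ on $Y_i$. So Lemma 5 adjoins $e_i$. By induction, the displayed ring is a Gorenstein domain whose spectrum contains $\widehat X$ as the complement of $\bigcup V(x_i)$.

*The complement is small.* On $V(x_i)$ we have $e_jx_j=0$ and $e_je_l=0$ for distinct $j,l\ne i$.

If all these $e_j$ vanish, we are in $V(\Delta_i)\times\mathbb A^1\subset\operatorname{Spec}\mathcal R(Y_i)\times\mathbb A^1$. If some $e_j\ne0$, then $x_j=0$, the other $e_l$ vanish, and $e_i=G_{ij}/e_j$. That part injects into $Z_{Y_i}\times\mathbb A^1$.

Both parts have dimension at most $\nu-2$. By $S_2$, the ring equals $\Gamma(\widehat X,\mathcal O)$. ∎

### 7.2. The family 2-17

Here $Q$ is blown up along an elliptic quintic $C$. Smooth quintics on an irreducible quadric surface have genus 0 or 2, so $C$ is an elliptic normal curve in $\mathbb P^4$.

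By [BE], its ideal is generated by the vector $p(x)$ of signed $4\times4$ Pfaffians of a skew $5\times5$ matrix $M(x)$ of linear forms, and $M$ is the syzygy matrix. So $Q$ has equation $\ell(p(x))=0$ for a linear form $\ell$.

Define a matrix $N(y)$ and a vector of cubics $q(y)$ by
$$M(x)y=N(y)x,\qquad N(y)^\#=q(y)\,y^T.$$
Then $\mathcal R(X)$ is $\mathbb K[x,y,e,f]$ modulo
$$M(x)y=0,\quad ey=p(x),\quad fx=q(y),\quad 10\,ef=\operatorname{tr}\big(Dq(y)\,Dp(x)\big),\quad \ell(y)=0.$$

*Proof.* The blow-up $\widetilde P=\mathrm{Bl}_C\mathbb P^4$ is cut out by $M(x)y=0$ in $\mathbb P^4\times\mathbb P^4$. Since $y^TN(y)=0$, the second projection is surjective with linear fibres. It is therefore birational, and $N$ has generic rank 4. This shows that $q$ exists and is nonzero, and that $q(y)=fx$ for some $f\in\mathcal R(\widetilde P)$.

We have $q(p(x))=e^3f\,x$, and $e^3f$ has degree 5 in $x$. So (E) gives the fourth relation.

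Let $A=\mathbb K[x,y,e]/(My,\ ey-p)$. For a generic skew matrix these are the equations of the cone over the spinor tenfold, a Gorenstein domain of dimension 11. Thus $A$ has expected dimension 6. The locus $x\ne0$, $y\ne0$ is the universal torsor of $\widetilde P$, while $\dim V(x)=5$ and $\dim V(y)=3$. So $A$ is a Gorenstein domain.

Take $I=(x,e)$, so that $A/I=\mathbb K[y]$. With $H=\deg x$ and $E=\deg e$,
$$\deg f=5H-3E=K_{\widetilde P}+5\deg y.$$
By Lemma 5, the first four groups of relations define a Gorenstein domain of dimension 6.

The equation $\ell(y)=0$ cuts out $X\subset\widetilde P$, and the Picard groups agree. The irreducible threefold $X$ maps birationally onto $\mathbb P^3=V(\ell)$, with positive-dimensional fibres over $V(q,\ell)$. So the affine cone $V(q,\ell)$ has dimension at most 2.

Now consider the complement of $\widehat X$.

- If $x=0\ne y$, then $e=0$ and $y\in V(q,\ell)$. This gives dimension at most 3.
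- If $y=0\ne x$, then $f=0$ and $p(x)=0$. This gives dimension 3.
- If $x=y=0$, the dimension is at most 2.

Apply Lemma 1(b). ∎

## 8. Minimality

Every family in the theorem has now been treated. It remains to count generators and relations.

In (CI), eliminate each of $a,b$ that is a variable of $R$ after a change of coordinates. These are the forms of total degree one in the table of §3.2 and the variables named there. For 3-10 and 3-18 this uses the disjointness of the centres: the pulled back linear forms stay independent on the span of the first centre.

Also eliminate $y_3$ for 2-26, and the linear equations for 2-17, 2-21 and 3-13. All remaining relations lie in the square of the ideal of the variables. So the generators are minimal, and counting them gives $c$.

For complete intersections, $m=c$.

The rings with $(c,m)=(3,5)$ are defined by the five Pfaffians of a skew $5\times5$ matrix without constant entries. The ideal has height three, so its Buchsbaum–Eisenbud resolution [BE] is minimal. For 2-13 we further divide such a ring by a regular quadric, which gives $m=6$.

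For 3-7 and 4-1, the equation involving a factor $\mathbb P^1$ follows from the two relations $e_ix_i=\Delta_i$ for that factor, and we discard it. In each presentation of §§5–7, the quadratic parts of the remaining relations are linearly independent. These relations are therefore minimal.

For 2-17, 2-21 and 3-13 we make this check before imposing the linear equations. Those equations form a regular sequence, so eliminating them preserves the minimal number of relations. This gives the values of $m$ and completes the proof of the theorem. ∎
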